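\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gC}{\mathcal{C}}
\newcommand{\gD}{\mathcal{D}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\gB}{\mathcal{B}}
\newcommand{\cvg}{\mathsf{cvg}}
\newcommand{\regret}{\mathsf{regret}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Ncp}{N^{\mathsf{cp}}}
\newcommand{\docp}{\textsc{DriftOCP}}
\newcommand{\docpf}{\textsc{DriftOCP-full}}

\title{A short proof of optimal training-conditional regret\\ for online conformal prediction}
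\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang, Ren and Chen (2026) showed that two restart-based conformal algorithms attain the minimax rate of training-conditional regret, up to logarithmic factors, on independent data with change points or smooth drift. We give a short proof of this result for the same algorithms, thresholds and assumptions.

The proof splits the horizon $T$ into $M$ intervals on which the drift is smaller than the sampling noise. With pretrained scores, the algorithm restarts at most about $M$ times, and the Cauchy--Schwarz inequality gives regret $O(\sqrt{MT\log T})$. Both drift models are special cases. Scores trained online are covered by the same argument, once the fitted model has been compared with its mean. We also obtain both lower bounds of that paper from one lemma, with no logarithmic loss. The only outside tools are the inequalities of Hoeffding--Azuma, McDiarmid and Khintchine.
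\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Conformal prediction turns a fitted model into prediction sets with finite-sample coverage when the data are exchangeable \citep{vovk2005}. A data stream whose distribution drifts is not exchangeable, and a procedure for such a stream has to decide which past observations are still useful for calibration.

\subsection{Online conformal prediction under drift}

Online methods such as adaptive conformal inference \citep{gibbs2021} control the long-run frequency of coverage. That guarantee lets periods of overcoverage cancel periods of undercoverage. \citet{lrc2026}, henceforth LRC, study a stricter criterion: the sum over time of the absolute difference between the target level and the coverage probability given the past. They call this sum the training-conditional regret.

LRC propose two algorithms that restart when a test detects miscalibration. One, \docp, uses pretrained scores. The other, \docpf, trains its scores online. Their main result is that, for independent data, these algorithms have regret $\widetilde O(\sqrt{(\Ncp+1)T})$ under $\Ncp$ change points and $\widetilde O(\sqrt T+V_T^{1/3}T^{2/3})$ under cumulative variation $V_T$, without knowing either quantity (LRC, Theorems 3.1 and 4.1). Lower bounds show that these rates are optimal (LRC, Theorems 3.2 and 4.2).

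\subsection{The existing proofs and the source of their length}

We know of no proofs of these theorems other than the original ones, in Appendices B and C of LRC. The upper bounds there follow the random schedule of the algorithm. Regret is bounded in each round, by splitting the round into runs on which the coverage error has constant sign, and then in each stage. The cost of the restarts is then bounded in four separate arguments, one for each pair of drift model and score type. Online-trained scores also need a multistep concentration argument for dependent residuals. The two lower bounds have separate proofs, and the second approximates a dependent posterior by a product measure through a series of information estimates.

\subsection{This paper}

We reprove all four theorems, keeping LRC's numbering. No lemma of LRC is assumed.

\paragraph{Pretrained scores.}
We partition time according to the data distributions, before the algorithm runs. Call an interval of length $n$ \emph{calm} if its distributions are within $n^{-1/2}$ of one another, and cut the horizon into $M$ calm blocks. Once the usual concentration bounds hold, the proof rests on two observations.
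\begin{enumerate}
\item A stage that stays inside one block raises no alarm. Hence there are fewer than $M$ alarms.
\item Within one block and one round, the coverage error is nearly constant, and the test bounds its signed sum. Hence the test also bounds the sum of its absolute values.
\end{enumerate}
Blocks and alarms thus cut time into at most $2M$ segments, and a segment of length $n$ costs $\widetilde O(\sqrt n)$. The total is $\widetilde O(\sqrt{MT})$. The drift model is used only to bound $M$. This scheme comes from the analysis of non-stationary bandits \citep{chen2019,wei2021}; our contribution is to show that it applies to LRC's algorithms as they stand.

\paragraph{Adaptively trained scores.}
A stable fitted model is close to its own mean at each calibration point and at the test point. Full conformal prediction therefore behaves like split conformal prediction with the mean model, whose residuals are independent. The argument above then applies with $\widetilde O(L)$ extra alarms, where $L$ measures instability.

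\paragraph{Lower bounds.}
We keep LRC's hard family for their Theorem 4.2, but give the learner a Poisson number of samples. The posterior is then exactly a product measure, so no approximation is needed.

\subsection{Notation}

We write $[T]=\{1,\dots,T\}$. Time intervals $[s,t]$ consist of integers, and $|I|$ is the number of elements of $I$. The target coverage is $\beta=1-\alpha\in(0,1)$, and $a=\min\{\alpha,\beta\}$. Logarithms are natural, and $\ell_\tau=\log(4\tau)>1$. The symbols $\KS$ and $\TV$ denote Kolmogorov--Smirnov and total-variation distance, and $\widetilde O$ hides powers of $\log T$.

\section{Problem formulation and key quantities}

\subsection{Settings}

The observations $Z_t=(X_t,Y_t)\sim\gD_t$, $t\in[T]$, are independent, and $Y_t$ is real. At time $t$ an algorithm uses $Z_{1:t-1}$, the feature $X_t$, and possibly an independent seed $U$, to output a set $\gC_t(X_t)\subseteq\R$. It then sees $Y_t$. Write
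\[
H_t=\ind\{Y_t\in\gC_t(X_t)\},\qquad
\cvg_t=\E[H_t\mid Z_{1:t-1},U],\qquad
\regret_T=\E\sum_{t=1}^T|\cvg_t-\beta|.
\]
There are two scenarios. Each has its own notion of a prediction \emph{rule} and its own distance $d(s,t)\le1$ between times.
\begin{itemize}
\item \emph{Pretrained scores.} Score functions $s_t(\cdot,\cdot)$ are given. A rule is a threshold $q$, which yields the set $\{y:s_t(X_t,y)\le q\}$ at time $t$. Here $d(s,t)$ is the $\KS$ distance between the laws of the scores at times $s$ and $t$.
\item \emph{Adaptively trained scores.} A rule is a measurable set-valued map $x\mapsto\gC(x)$, and $d(s,t)=\TV(\gD_s,\gD_t)$.
\end{itemize}
Let $p_t(R)$ be the probability that a fixed rule $R$, used at time $t$, covers a fresh draw from $\gD_t$. In both scenarios,
\begin{equation}\label{eq:lip}
|p_s(R)-p_t(R)|\le d(s,t).
\end{equation}
If the rule $R$ used at time $t$ is chosen from the past, then $\cvg_t=p_t(R)$ by independence.

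\subsection{One measure for both kinds of drift}

The change-point and smooth drift models are described, respectively, by
\[
\Ncp=\#\{t<T:d(t,t+1)>0\}
\qquad\text{and}\qquad
V_T=\sum_{t<T}d(t,t+1).
\]
LRC write $\KS_T$ for $V_T$ in the first scenario and $\TV_T$ in the second. We replace both measures of drift by one number.

\begin{definition}
An interval $I\subseteq[T]$ is \emph{calm} if $d(s,t)\le|I|^{-1/2}$ for all $s,t\in I$. Let $M$ be the smallest number of calm intervals that partition $[T]$.
\end{definition}

Single time points are calm, and so is every subinterval of a calm interval. The following standard bound is proved in Appendix~\ref{app:partition}.

\begin{lemma}\label{lem:partition}
$M\le\Ncp+1$ and $M\le1+3V_T^{2/3}T^{1/3}$.
\end{lemma}

\section{Regret with pretrained scores}

\begin{assumption}\label{ass:split}
The score functions are trained independently of the stream, and we treat them as fixed. Each score $S_t=s_t(Z_t)$ has a continuous distribution function.
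\end{assumption}

\subsection{Algorithm}\label{sec:alg}

We recall \docp\ (LRC, Algorithm 2). It takes a threshold function $\sigma(\cdot)$ as input.

\paragraph{Stages and rounds.}
Time is divided into stages, and each stage into rounds $r=1,2,\dots$. Round $r$ lasts $3^r$ steps unless an alarm ends it. One rule is chosen from the past at the start of a round and is used throughout that round.

\paragraph{Drift detection.}
After each step $t$ of a round that began at time $\tau$, an alarm is raised if
\begin{equation}\label{eq:test}
\Big|\sum_{s\in J}(H_s-\beta)\Big|>\sigma(\tau)\sqrt{|J|}
\qquad\text{for some }J=[j,t]\text{ with }\tau\le j\le t.
\end{equation}
An alarm ends the stage, and a new stage begins at time $t+1$ with $r=1$.

\paragraph{Calibration.}
A round with $r\ge2$ that begins at $\tau$ is calibrated on the preceding round, $W=[\tau-m,\tau-1]$, where $m=3^{r-1}$. Its threshold is any
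\begin{equation}\label{eq:quantile}
q\in\operatorname*{argmin}_{u\in\R}\Big|\sum_{i\in W}\big(\ind\{S_i\le u\}-\beta\big)\Big|.
\end{equation}
When $r=1$, LRC keep the previous threshold (initially $0$). The rule used in these first rounds plays no role in our proof.

\subsection{Theoretical guarantees}

We allow any threshold function such that
\begin{equation}\label{eq:sigma}
\sigma\text{ is nondecreasing}\qquad\text{and}\qquad\sigma(\tau)\ge24\sqrt{\ell_\tau}\quad\text{for all }\tau\ge1.
\end{equation}

\begin{theorem}\label{thm:split}
Under Assumption~\ref{ass:split} and condition \eqref{eq:sigma}, \docp\ satisfies
\[
\regret_T\le9\,\sigma(T)\sqrt{MT}\qquad\text{for every }T.
\]
In particular, with LRC's choice $\sigma(\tau)=24\sqrt{\log(4\tau)}$,
\[
\regret_T=\widetilde O\big(\sqrt{(\Ncp+1)T}\big)
\qquad\text{and}\qquad
\regret_T=\widetilde O\big(\sqrt T+\KS_T^{1/3}T^{2/3}\big).
\]
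\end{theorem}

The first bound is proved in Appendix~\ref{app:upper}. The other two follow from it by Lemma~\ref{lem:partition}, and their hidden factor is $O(\sqrt{\log(4T)})$.

\subsection{Minimax lower bound}

\begin{theorem}\label{thm:split-lower}
Fix an integer $N\ge0$, a number $V\ge0$, and an algorithm that chooses its thresholds from the past scores and a seed. There are two sequences of continuous score distributions, the first with $\Ncp\le N$ and the second with $\KS_T\le V$, on which, respectively,
\[
\regret_T\ge\frac a{1500}\min\big\{\sqrt{(N+1)T},\,T\big\},
\qquad
\regret_T\ge\frac a{1500}\min\big\{\sqrt T+V^{1/3}T^{2/3},\,T\big\}.
\]
\end{theorem}

In the meaningful range $N<T$ and $V\le T$, the minimum with $T$ costs at most a factor of two, so these are LRC's bounds. The proof is in Appendix~\ref{app:lower}.

\subsection{Comparisons with prior art}

\citet{chen2019} and \citet{wei2021} analyze restarting bandit algorithms by cutting time into nearly stationary intervals and bounding the number of restarts by the number of intervals. \citet{huang2023} use a similar segmentation for adaptive window selection. Lemma~\ref{lem:partition} is a version of their partition bounds, and its exponents reflect the batching trade-off of \citet{besbes2014}. In the present problem this approach replaces LRC's sign-run decomposition, their separate round and stage bounds, and their model-specific estimates of the cost of restarting.

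\section{Regret with adaptively trained scores}

Now a learning algorithm maps an ordered list of observations to a predictor $\widehat\mu$. It need not be symmetric in the list. If it is randomized, we condition on its seed. The assumptions are those of LRC.

\begin{assumption}\label{ass:full}
There are constants $L_1,L_2>0$ with the following properties. We set $L=L_1L_2$.
\begin{enumerate}
\item[(i)] For all $t$ and $x$, the function $y\mapsto\PB(Y_t\le y\mid X_t=x)$ is $L_1$-Lipschitz.
\item[(ii)] The prediction $\widehat\mu(x)$ is jointly measurable in $x$ and the training list. Replacing one entry of a list of length $n$ changes $\widehat\mu(x)$ by at most $L_2/n$, for every $x$.
\end{enumerate}
\end{assumption}

\subsection{Algorithm}

\docpf\ (LRC, Algorithm 4) uses the stages, rounds and test of Section~\ref{sec:alg}. Only the rule changes. Consider a round that begins at $\tau$, with preceding round $W=[\tau-m,\tau-1]$. To decide whether $y\in\gC(x)$, fit $\widehat\mu$ to the list $(Z_1,\dots,Z_{\tau-1},(x,y))$, which has length $\tau$, and form the residuals
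\[
\widehat S_i=|Y_i-\widehat\mu(X_i)|\quad(i\in W),\qquad \widehat S_\star=|y-\widehat\mu(x)|.
\]
The value $y$ is included if $\widehat S_\star$ is at most the empirical $\beta$-quantile of these $m+1$ residuals. Equivalently,
\begin{equation}\label{eq:rank}
y\in\gC(x)\iff\#\{i\in W:\widehat S_i<\widehat S_\star\}<\beta(m+1).
\end{equation}
As before, we use nothing about the rule in the first round of a stage except that it is chosen from the past.

\subsection{Theoretical guarantees under stability}

\begin{theorem}\label{thm:full}
Under Assumption~\ref{ass:full} and condition \eqref{eq:sigma}, \docpf\ satisfies
\begin{equation}\label{eq:main}
\regret_T\le9\,\sigma(T)\sqrt{\big(M+L\log(eT)\big)T}\qquad\text{for every }T.
\end{equation}
In particular, with LRC's choice $\sigma(\tau)=10\log^3(40\tau)$,
\[
\regret_T=\widetilde O\big(\sqrt{(\Ncp+L+1)T}\big)
\qquad\text{and}\qquad
\regret_T=\widetilde O\big(\sqrt{(L+1)T}+\TV_T^{1/3}T^{2/3}\big).
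\]
\end{theorem}

Appendix~\ref{app:upper} proves \eqref{eq:main}. The other two bounds follow from Lemma~\ref{lem:partition}, because $10\log^3(40\tau)\ge90\log(40\tau)\ge24\sqrt{\ell_\tau}$. The theorem also shows that the smaller threshold of \docp\ suffices for \docpf.

\subsection{Minimax lower bound}

Following LRC, a \emph{$K$-interval algorithm} is one whose prediction sets are always unions of at most $K$ intervals, where $K\ge1$.

\begin{theorem}\label{thm:full-lower}
Fix an integer $N\ge0$, a number $V\ge0$, and a $K$-interval algorithm. There are two sequences of data distributions, the first with $\Ncp\le N$ and the second with $\TV_T\le V$, on which, respectively,
\begin{align*}
\regret_T&\ge\frac a{1500}\min\Big\{\sqrt{(N+1)T},\ \frac T{\sqrt K}\Big\},\\
\regret_T&\ge\frac a{1500}\min\Big\{\sqrt T+V^{1/3}T^{2/3}K^{-1/6},\ \frac T{\sqrt K}\Big\}.
\end{align*}
\end{theorem}

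LRC prove this for $\alpha\le1/2$ and up to logarithmic factors. The proof in Appendix~\ref{app:lower} covers every $\alpha\in(0,1)$ and loses no logarithm.

\subsection{Comparisons with prior art}

Applying McDiarmid's inequality to a stable learner goes back to \citet{bousquet2002}. The closest precedent for our treatment of full conformal prediction is \citet{pournaderi2026}, who compare the fitted model with the model at the mean parameter, under a bi-Lipschitz parametrization. LRC compare it with its conditional mean given the features, and must then remove that conditioning. We average over whole observations and need closeness to the mean at only $m+1$ points, so neither a parametrization nor the extra conditioning is needed. The harmonic-sum count of extra alarms in Appendix~\ref{app:upper} is LRC's idea.

In the lower bound, the hard family and the use of symmetrization with Khintchine's inequality are also due to LRC. Poissonization is a classical device for making cell counts independent; see, for example, \citet{wu2016}.

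\section{Additional related work}

Training-conditional coverage was established for split conformal prediction by \citet{vovk2012}. It can fail for full conformal prediction \citep{bian2023}, and stability restores it \citep{liang2025}. \citet{han2024} obtain training-conditional guarantees under drift by selecting a calibration window adaptively. \citet{gui2026} study cumulative coverage error on i.i.d.\ data when long-run coverage must also hold adversarially. \citet{gafni2026} study tracking under multiple change points with squared loss.

\section{Discussion}

The upper bounds depend on the calibration method only through Lemma~\ref{lem:cal}, a statement about one fixed window. Any other method that satisfies this lemma inherits the same regret bound when combined with LRC's test. We have not relaxed independence or stability, and a logarithmic gap between the upper and lower bounds remains.

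\appendix

\section{Proof of Lemma~\ref{lem:partition}}\label{app:partition}

Cutting at the change points gives $M\le\Ncp+1$. This also settles the case $V_T=0$. Otherwise let $w=\lceil(T/V_T)^{2/3}\rceil$, so that $w\le2(T/V_T)^{2/3}$ because $V_T\le T$. Define the increasing function
\[
\phi(t)=\frac{t-1}w+\sqrt w\sum_{s<t}d(s,s+1).
\]
The level sets of $\lfloor\phi\rfloor$ are intervals, and $\phi$ increases by less than $1$ on each. Each therefore has at most $w$ points and, by the triangle inequality, $d$-diameter less than $w^{-1/2}$. So each is calm. Their number is at most $1+\phi(T)\le1+T/w+\sqrt w\,V_T\le1+3V_T^{2/3}T^{1/3}$. \qed

\section{Proofs of the upper bounds}\label{app:upper}

We prove \eqref{eq:main} for both algorithms at once, with the convention that $L=0$ for pretrained scores. For Theorem~\ref{thm:split} alone, every mention of $L$ can be ignored and Section~\ref{sec:cal-full} can be skipped.

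\subsection{Key lemma}

\begin{lemma}\label{lem:cal}
Fix integers $1\le m<\tau\le T$, and let $W=[\tau-m,\tau-1]$. Let $R$ be the rule that \eqref{eq:quantile} or \eqref{eq:rank} builds at time $\tau$ from the window $W$, and put $\bar p=\frac1m\sum_{i\in W}p_i(R)$. With probability at least $1-(4\tau)^{-6}$,
\begin{equation}\label{eq:cal}
|\bar p-\beta|\le\Big(5+\frac{12Lm}\tau\Big)\sqrt{\frac{\ell_\tau}m}.
\end{equation}
For \eqref{eq:quantile}, this holds simultaneously for all minimizers.
\end{lemma}

The proof is in Section~\ref{sec:cal-proof}.

\subsection{Proof of Theorems~\ref{thm:split} and~\ref{thm:full}}

Fix a partition of $[T]$ into $M$ calm intervals, called \emph{blocks}.

\paragraph{Step 1: discarding an initial period.}
Call a time $\tau\in[T]$ \emph{good} if \eqref{eq:cal} holds for every $m<\tau$ and
\begin{equation}\label{eq:noise}
\Big|\sum_{s\in J}(H_s-\cvg_s)\Big|\le2\sqrt{\ell_\tau|J|}
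\qquad\text{for every interval }J\subseteq[\tau,3\tau]\cap[T].
\end{equation}
There are at most $6\tau^2$ such intervals, and the summands are martingale differences. By Hoeffding--Azuma, \eqref{eq:noise} fails with probability at most $12\tau^2e^{-8\ell_\tau}\le(4\tau)^{-6}$. With Lemma~\ref{lem:cal}, this shows that $\tau$ fails to be good with probability at most $\tau(4\tau)^{-6}$. Let $\tau_0$ be the last time that is not good, or $0$ if there is none. Then
\[
\E\,\tau_0\le\sum_{\tau\ge1}\tau^2(4\tau)^{-6}\le\tfrac13 .
\]
A round with index $r$ and start time $\tau$ has $\tau\ge1+3+\dots+3^{r-1}=(3^r-1)/2$, so it lies in $[\tau,3\tau]$. Hence \emph{every round containing a time after $3\tau_0$ starts at a good time}. Steps 2 and 3 concern only times after $3\tau_0$, and they are deterministic.

\paragraph{Step 2: counting the alarms.}
Suppose that an interval $J$ triggers an alarm at a time $t>3\tau_0$, in a round that began at $\tau$. By \eqref{eq:test}, $|J|>\sigma(\tau)^2>3$, so this is not the first round of its stage. Its calibration window $W=[\tau-m,\tau-1]$ therefore lies in the same stage, and $|J|\le3m$. We claim that
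\begin{equation}\label{eq:dichotomy}
[\tau-m,t]\text{ is not calm}\qquad\text{or}\qquad 2Lm>\tau .
\end{equation}
If both alternatives fail, then \eqref{eq:lip} and \eqref{eq:cal} give, for every $s\in J$,
\[
|\cvg_s-\beta|\le|\cvg_s-\bar p|+|\bar p-\beta|\le|J|^{-1/2}+11\sqrt{\ell_\tau/m}\le21\sqrt{\ell_\tau/|J|}.
\]
Summing over $J$ and adding \eqref{eq:noise} bounds the left side of \eqref{eq:test} by $23\sqrt{\ell_\tau|J|}$. This contradicts \eqref{eq:sigma} and proves the claim.

The intervals $[\tau-m,t]$ of different alarms lie in different stages, so they are disjoint. One that is not calm straddles a boundary between blocks, so there are at most $M-1$ of these. One with $2Lm>\tau$ has $\sum_{i\in W}1/i\ge m/\tau>1/(2L)$. Since $\sum_{i\le T}1/i\le\log(eT)$, there are at most $2L\log(eT)$ of those.

Now cut $[3\tau_0+1,T]$ after each block and after each alarm. This produces at most $2(M+L\log(eT))$ \emph{segments}, each calm and contained in one stage.

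\paragraph{Step 3: bounding the regret on a segment.}
Let $J$ be the nonempty intersection of a segment $I$ with a round that began at $\tau$. No alarm occurs in $J$ before its last step. So \eqref{eq:test} fails for $J$ with its last point removed, and the last point contributes at most $1$. Together with \eqref{eq:noise}, this gives
\[
\Big|\sum_{s\in J}(\cvg_s-\beta)\Big|\le\sigma(\tau)\sqrt{|J|}+1+2\sqrt{\ell_\tau|J|}.
\]
The rule is fixed on $J$ and $J$ is calm. By \eqref{eq:lip}, each $\cvg_s$ is within $|J|^{-1/2}$ of its average over $J$. Hence
\[
\sum_{s\in J}|\cvg_s-\beta|\le\Big|\sum_{s\in J}(\cvg_s-\beta)\Big|+\sqrt{|J|}
\le\big(\sigma(\tau)+4\sqrt{\ell_\tau}\big)\sqrt{|J|}\le\tfrac76\,\sigma(T)\sqrt{|J|}.
\]
Apart from the first and the last, the pieces $J$ of $I$ are complete rounds of one stage. Their lengths are distinct powers of $3$, none exceeding $|I|$. Summing a geometric series,
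\[
\sum_{s\in I}|\cvg_s-\beta|\le\frac76\Big(2+\frac1{1-3^{-1/2}}\Big)\sigma(T)\sqrt{|I|}\le6\,\sigma(T)\sqrt{|I|}.
\]

\paragraph{Step 4: summing over the segments.}
The segments have total length at most $T$, and each earlier time costs at most $1$. By Cauchy--Schwarz,
\[
\sum_{t=1}^T|\cvg_t-\beta|\le3\tau_0+6\,\sigma(T)\sqrt{2\big(M+L\log(eT)\big)T}.
\]
Take expectations. Since $3\,\E\tau_0\le1$, $6\sqrt2<8.5$ and $\sigma(T)\ge24$, we obtain \eqref{eq:main}. \qed

\subsection{Proof of Lemma~\ref{lem:cal}}\label{sec:cal-proof}

Write $\ell=\ell_\tau$ and $\delta=e^{-8\ell}=(4\tau)^{-8}$. We start with a standard estimate. Let $S_i$, $i\in W$, be independent with continuous distribution functions. Let $F$ be the average of these functions, and let $\widehat F$ be the empirical distribution function. Choose points where $F$ equals $1/m,\dots,(m-1)/m$. Hoeffding's inequality at these points, and monotonicity between them, give
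\begin{equation}\label{eq:gc}
\|\widehat F-F\|_\infty\le2\sqrt{\ell/m}+1/m
\qquad\text{with probability at least }1-2m\delta .
\end{equation}

\subsubsection{Pretrained scores}

The scores are almost surely distinct, so every minimizer in \eqref{eq:quantile} satisfies $|\widehat F(q)-\beta|\le1/(2m)$. Since $\bar p=F(q)$ and $2m\delta\le(4\tau)^{-6}$, the lemma follows from \eqref{eq:gc}. \qed

\subsubsection{Adaptively trained scores}\label{sec:cal-full}

Condition throughout on the observations before $W$. Draw an independent test point $Z_\star=(X_\star,Y_\star)$ from $\frac1m\sum_{i\in W}\gD_i$. Then $\bar p=\PB(Y_\star\in\gC(X_\star)\mid Z_W)$, where $Z_W=(Z_i)_{i\in W}$.

\paragraph{Step 1: the fitted model is close to its mean.}
Let $\widehat\mu$ be fitted to $(Z_1,\dots,Z_{\tau-1},Z_\star)$. It is a function of the $m+1$ independent points indexed by $W\cup\{\star\}$, with bounded differences $c=L_2/\tau$. In particular, the nonrandom function $\bar\mu(x)=\E\,\widehat\mu(x)$ is well defined.

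Fix $i\in W\cup\{\star\}$ and condition on $Z_i$. The conditional mean of $\widehat\mu(X_i)$ is within $c$ of $\bar\mu(X_i)$, since redrawing the $i$th training point changes any prediction by at most $c$. McDiarmid's inequality in the other $m$ points puts $\widehat\mu(X_i)$ at distance less than $2c\sqrt{m\ell}$ from this conditional mean, except with probability $2\delta$. Thus, with $\Delta=3c\sqrt{m\ell}$, the event
\[
\gB=\big\{|\widehat\mu(X_i)-\bar\mu(X_i)|\ge\Delta\text{ for some }i\in W\cup\{\star\}\big\}
\]
has probability at most $2\tau\delta$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\PB(\gB\mid Z_W)\le1/\tau\qquad\text{with probability at least }1-2\tau^2\delta .
\end{equation}

\paragraph{Step 2: comparing ranks.}
The scores $S_i=|Y_i-\bar\mu(X_i)|$, $i\in W\cup\{\star\}$, are independent. Their distribution functions are $2L_1$-Lipschitz by Assumption~\ref{ass:full}(i). Define $F$ and $\widehat F$ from $(S_i)_{i\in W}$ as in \eqref{eq:gc}. The score $S_\star$ has distribution function $F$, so $F(S_\star)$ is uniform on $[0,1]$ and independent of $Z_W$.

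Let $\rho=\frac1m\#\{i\in W:\widehat S_i<\widehat S_\star\}$. Outside $\gB$, every residual satisfies $|\widehat S_i-S_i|<\Delta$. Therefore $\widehat F(S_\star-2\Delta)\le\rho\le\widehat F(S_\star+2\Delta)$, and
\[
|\rho-F(S_\star)|\le\eta\coloneqq\|\widehat F-F\|_\infty+4L_1\Delta .
\]
By \eqref{eq:rank}, $Z_\star$ is covered exactly when $\rho<\beta+\beta/m$. As $\eta$ depends only on $Z_W$, it follows that
\[
|\bar p-\beta|\le\eta+1/m+\PB(\gB\mid Z_W).
\]
Now insert \eqref{eq:gc} and \eqref{eq:markov}, and use $4L_1\Delta=(12Lm/\tau)\sqrt{\ell/m}$ and $2/m+1/\tau\le3\sqrt{\ell/m}$. This gives \eqref{eq:cal}, with failure probability at most $4\tau^2\delta\le(4\tau)^{-6}$. \qed

\section{Proofs of the lower bounds}\label{app:lower}

\subsection{Key lemma}

Fix an integer $n\ge K$, and put $k=16K$ and $\epsilon=\frac14\sqrt{K/n}$. Divide $[0,1]$ into $k$ equal cells $I_1,\dots,I_k$. For $\omega\in\{\pm1\}^k$, let $P_\omega$ have density proportional to $1+\epsilon\omega_j$ on $I_j$. Each of these densities is at least $(1-\epsilon)/(1+\epsilon)\ge1-2\epsilon$ on $[0,1]$. Hence any two of the distributions are within $2\epsilon$ in total variation.

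\begin{lemma}\label{lem:lower}
Let $\omega$ be uniform on $\{\pm1\}^k$. Given $\omega$, let $Y_1,\dots,Y_n$ be i.i.d.\ from $P_\omega$. Let $U$ be a random element independent of all of these. If $A=A(Y_{1:n},U)$ is always a union of at most $K$ intervals, then
\[
\E\,|P_\omega(A)-\beta|\ge\frac a{500\sqrt n}.
\]
\end{lemma}

The proof is in Section~\ref{sec:lower-proof}.

\subsection{Proof of Theorems~\ref{thm:split-lower} and~\ref{thm:full-lower}}

Take the features to be constant. Divide $[T]$ into $\lceil T/n\rceil$ consecutive batches of length $n$, the last possibly shorter. Draw an independent uniform $\omega$ for each batch, and sample the responses in that batch from $P_\omega$. Lemma~\ref{lem:lower} applies at every time, with the seed and the earlier batches playing the role of $U$. Averaging over the signs shows that some choice of them gives
\[
\regret_T\ge\frac{aT}{500\sqrt n}.
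\]
It remains to choose $n$ within the drift budget.
\begin{itemize}
\item \emph{Change points.} Take $n=\lceil x\rceil$ with $x=\max\{K,\,T/(N+1)\}$. There are at most $N+1$ batches.
\item \emph{Smooth drift.} Take $n=\lceil x\rceil$ with $x=\max\{K,\,\min\{T,\,(T/V)^{2/3}K^{1/3}\}\}$, reading $T/0$ as $\infty$. If $n\ge T$, there is only one batch. Otherwise $n^{3/2}\ge T\sqrt K/V$, and so $\TV_T\le2\epsilon T/n\le V$.
\end{itemize}
In both cases $n\le2x$. Substituting $x$, and using $\max\{u,v\}\ge(u+v)/2$ in the second case, proves Theorem~\ref{thm:full-lower}.

For Theorem~\ref{thm:split-lower}, use the same distributions with $K=1$ as the score distributions. A threshold defines the single interval $(-\infty,q]$, and $\KS\le\TV$. \qed

\subsection{Proof of Lemma~\ref{lem:lower}}\label{sec:lower-proof}

\paragraph{Step 1: making the posterior a product.}
Extend $Y_1,Y_2,\dots$ to an infinite i.i.d.\ sample given $\omega$, and let $\lambda=n/K$. Given $\omega$, draw an independent Poisson variable $\nu$ with mean $\Lambda=\lambda\sum_j(1+\epsilon\omega_j)\ge12n$. By Chebyshev's inequality, $\PB(\nu<n\mid\omega)\le\Lambda/(\Lambda-n)^2\le1/8$.

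Let $\gG$ be the $\sigma$-field generated by $(\nu,Y_{1:\nu},U)$. On $\{\nu\ge n\}$, the set $A$ is determined by $\gG$. Let $\nu_j$ count the points of $Y_{1:\nu}$ in $I_j$. The likelihood of $\omega$ is proportional to
\[
\prod_{j=1}^k e^{-\lambda(1+\epsilon\omega_j)}(1+\epsilon\omega_j)^{\nu_j}.
\]
So the signs are independent given $\gG$, and $\PB(\omega_j=\pm1\mid\gG)$ is proportional to $f_\pm(\nu_j)$, where $f_\pm$ is the Poisson mass function with mean $\lambda(1\pm\epsilon)$. The marginal mass function of $\nu_j$ is $(f_++f_-)/2$.

Let $\omega'$ be a conditionally independent copy of $\omega$ given $\gG$, and let $D=\{j:\omega_j\ne\omega'_j\}$. By Cauchy--Schwarz and $\lambda\epsilon^2=1/16$,
\[
\PB(j\in D)=\sum_{i\ge0}\frac{f_+(i)f_-(i)}{f_+(i)+f_-(i)}
\ge\frac12\Big(\sum_{i\ge0}\sqrt{f_+(i)f_-(i)}\Big)^2
=\frac12e^{-2\lambda(1-\sqrt{1-\epsilon^2})}\ge\frac12e^{-2\lambda\epsilon^2}\ge\frac38 .
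\]
Consequently,
\begin{equation}\label{eq:D}
\E\big[(|D|-2K)\ind\{\nu\ge n\}\big]\ge\frac{3k}8-\frac k8-2K=\frac k8 .
\end{equation}

\paragraph{Step 2: symmetrization.}
Let $b_j=k\,\mathrm{Leb}(A\cap I_j)-\beta$. All but at most $2K$ cells have interior entirely inside or entirely outside $A$, and for those cells $|b_j|\ge a$. Also,
\[
|P_\omega(A)-\beta|=\frac{|\sum_j(1+\epsilon\omega_j)b_j|}{\sum_j(1+\epsilon\omega_j)}\ge\frac1{2k}\Big|\sum_j(1+\epsilon\omega_j)b_j\Big| .
\]
Work on $\{\nu\ge n\}$, where the $b_j$ are determined by $\gG$. Given $\gG$, the last sum has the same law with $\omega'$ in place of $\omega$, and the two sums differ by $2\epsilon\sum_{j\in D}\omega_jb_j$. Given $\gG$ and $D$, the signs $(\omega_j)_{j\in D}$ are independent and uniform, because the pairs $(\omega_j,\omega_j')$ are independent and each is exchangeable. The triangle inequality and Khintchine's inequality now give
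\begin{align*}
\E\big[|P_\omega(A)-\beta|\;\big|\;\gG\big]
&\ge\frac\epsilon{2k}\,\E\Big[\Big|\sum_{j\in D}\omega_jb_j\Big|\;\Big|\;\gG\Big]\\
&\ge\frac{\epsilon a}{2k\sqrt3}\,\E\Big[\sqrt{(|D|-2K)_+}\;\Big|\;\gG\Big]
\ge\frac{\epsilon a}{2k\sqrt{3k}}\,\E\big[|D|-2K\;\big|\;\gG\big],
\end{align*}
where the last step uses $|D|\le k$. Multiply by $\ind\{\nu\ge n\}$ and take expectations. By \eqref{eq:D},
\[
\E\,|P_\omega(A)-\beta|\ge\frac{\epsilon a}{16\sqrt{3k}}=\frac a{256\sqrt{3n}}\ge\frac a{500\sqrt n}.\qquad\qed
\]

\section{Standard inequalities}

\paragraph{Hoeffding--Azuma.}
Let $H_1,\dots,H_n\in[0,1]$ be adapted to a filtration $(\mathcal F_i)$. For $u>0$,
\[
\PB\Big(\Big|\sum_{i=1}^n\big(H_i-\E[H_i\mid\mathcal F_{i-1}]\big)\Big|\ge u\Big)\le2e^{-2u^2/n}.
\]
See \citet[Lemma A.7]{cesa2006}. The independent case is Hoeffding's inequality.

\paragraph{McDiarmid.}
Let $f$ be a measurable function of $m$ independent variables that changes by at most $c$ when one of them is replaced. Then $\PB(|f-\E f|\ge u)\le2e^{-2u^2/(mc^2)}$ for $u>0$ \citep{mcdiarmid1989}.

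\paragraph{Khintchine.}
If $G=\sum_j\omega_jb_j$ with independent uniform signs $\omega_j$, then $\E|G|\ge(\frac13\sum_jb_j^2)^{1/2}$. This follows from H\"older's inequality $(\E G^2)^3\le(\E|G|)^2\,\E G^4$ and the bound $\E G^4\le3(\E G^2)^2$.

\begin{thebibliography}{99}

\bibitem[Besbes et~al.(2014)]{besbes2014}
O.~Besbes, Y.~Gur and A.~Zeevi (2014). Stochastic multi-armed-bandit problem with non-stationary rewards. \emph{Advances in Neural Information Processing Systems}, 27.

\bibitem[Bian and Barber(2023)]{bian2023}
M.~Bian and R.~F. Barber (2023). Training-conditional coverage for distribution-free predictive inference. \emph{Electronic Journal of Statistics}, 17(2).

\bibitem[Bousquet and Elisseeff(2002)]{bousquet2002}
O.~Bousquet and A.~Elisseeff (2002). Stability and generalization. \emph{Journal of Machine Learning Research}, 2:499--526.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{cesa2006}
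N.~Cesa-Bianchi and G.~Lugosi (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.

\bibitem[Chen et~al.(2019)]{chen2019}
Y.~Chen, C.-W. Lee, H.~Luo and C.-Y. Wei (2019). A new algorithm for non-stationary contextual bandits: efficient, optimal, and parameter-free. \emph{Conference on Learning Theory}. arXiv:1902.00980.

\bibitem[Gafni et~al.(2026)]{gafni2026}
T.~Gafni, G.~Iyengar and A.~Zeevi (2026). The cost of learning under multiple change points. arXiv:2602.11406.

\bibitem[Gibbs and Cand\`es(2021)]{gibbs2021}
I.~Gibbs and E.~Cand\`es (2021). Adaptive conformal inference under distribution shift. \emph{Advances in Neural Information Processing Systems}, 34.

\bibitem[Gui et~al.(2026)]{gui2026}
Y.~Gui, R.~F. Barber and C.~Ma (2026). The cost of enforcing long-run coverage: a phase transition in online conformal prediction. arXiv:2611.21542.

\bibitem[Han et~al.(2024)]{han2024}
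E.~Han, C.~Huang and K.~Wang (2024). Distribution-free predictive inference under unknown temporal drift. arXiv:2406.06516.

\bibitem[Huang and Wang(2023)]{huang2023}
C.~Huang and K.~Wang (2023). A stability principle for learning under non-stationarity. arXiv:2310.18304.

\bibitem[Liang, Ren and Chen(2026)]{lrc2026}
J.~Liang, Z.~Ren and Y.~Chen (2026). Optimal training-conditional regret for online conformal prediction. arXiv:2602.16537.

\bibitem[Liang and Barber(2025)]{liang2025}
R.~Liang and R.~F. Barber (2025). Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. \emph{Annals of Statistics}. arXiv:2311.04295.

\bibitem[McDiarmid(1989)]{mcdiarmid1989}
C.~McDiarmid (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press.

\bibitem[Pournaderi and Xiang(2026)]{pournaderi2026}
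M.~Pournaderi and Y.~Xiang (2026). Training-conditional coverage bounds under covariate shift. \emph{Transactions on Machine Learning Research}. arXiv:2405.16594.

\bibitem[Vovk(2012)]{vovk2012}
V.~Vovk (2012). Conditional validity of inductive conformal predictors. \emph{Asian Conference on Machine Learning}.

\bibitem[Vovk et~al.(2005)]{vovk2005}
V.~Vovk, A.~Gammerman and G.~Shafer (2005). \emph{Algorithmic Learning in a Random World}. Springer.

\bibitem[Wei and Luo(2021)]{wei2021}
C.-Y. Wei and H.~Luo (2021). Non-stationary reinforcement learning without prior knowledge: an optimal black-box approach. \emph{Conference on Learning Theory}.

\bibitem[Wu and Yang(2016)]{wu2016}
Y.~Wu and P.~Yang (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Transactions on Information Theory}, 62(6):3702--3720.

\end{thebibliography}

\end{document}
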